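\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\FU}{FU}

\begin{document}

\title{Hindman spaces without transfinite recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Filip\'{o}w, Kowitz, Kwela and Tryba proved under the continuum hypothesis that if an ideal $\I$ is not Kat\v{e}tov below the Hindman ideal, then some separable $T_1$ Hindman space with unique limits fails to be an $\I$-space. We give a short proof in which the space is defined by a formula from a list of the members of $\I$. The proof uses nothing but Hindman's theorem, and it works in ZFC when $\I$ is generated by $\aleph_1$ sets.
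\end{abstract}

\maketitle

This note is about two strengthenings of sequential compactness that grew out of Kojman's papers \cite{KojmanH,KojmanW}. We first recall the definitions.

By an \emph{ideal} we mean a family of subsets of $\omega=\{0,1,\dots\}$ that is hereditary, is closed under finite unions, contains the finite sets and does not contain $\omega$. A \emph{base} of an ideal is a subfamily cofinal under inclusion. Given an ideal $\I$, a space $X$ is an \emph{$\I$-space} \cite{Flaskova} when each sequence $f:\omega\to X$ has a convergent subsequence $f\restriction B$ with $B\notin\I$.

For an infinite $D\subseteq\omega$, let $\FS(D)$ consist of the sums of the nonempty finite subsets of $D$. Supersets of such sets are \emph{IP-sets}, and the remaining subsets of $\omega$ form the \emph{Hindman ideal} $\cH$. We call the sets $\FS(D\setminus m)$, where $m=\{0,\dots,m-1\}\in\omega$, the \emph{$D$-tails}. They form a decreasing sequence of IP-sets. We say that $f\restriction\FS(D)$ \emph{IP-converges} to $x$ \cite{FW} when each neighborhood of $x$ contains the image of a $D$-tail. A space $X$ is \emph{Hindman} \cite{KojmanH} when each $f:\omega\to X$ has an IP-convergent restriction $f\restriction\FS(D)$.

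The Kat\v{e}tov order $\leq_K$ \cite{Katetov} will appear only in the hypothesis $\I\not\leq_K\cH$, which reads:
\begin{center}
for every $g:\omega\to\omega$ there is $C\in\I$ such that $g^{-1}[C]$ is an IP-set.
\end{center}

\smallskip

Under the continuum hypothesis (CH), Filip\'{o}w, Kowitz, Kwela and Tryba \cite[Theorem~2.5]{FKKT} derived from this hypothesis a Hindman space which is not an $\I$-space. Their proof, related to that of Kojman and Shelah \cite{KS}, is a recursion of length $\omega_1$ along a list of functions defined on IP-sets. At each stage a dichotomy decides whether the current function gets a new limit point or an old one, and the argument relies on very sparse sets and on the homogeneity of $\cH$. Later Filip\'{o}w, Kowitz and Kwela \cite[Section~14]{Unified} obtained Hausdorff examples within their general theory of partition regular functions. To our knowledge, all earlier proofs build the space by transfinite recursion; see \cite{KL} for a recent overview of the subject.

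\smallskip

In Section~\ref{sec:main} we prove the full statement of \cite[Theorem~2.5]{FKKT} without such a recursion. We write down a set $K_\alpha$ for each $\alpha<\omega_1$ and use these sets to define a topology on $\omega_1$. Everything then follows from two facts about a sequence $f$.
\begin{enumerate}
\item The least $\alpha$ for which $f^{-1}[K_\alpha]$ is an IP-set is an IP-limit of a restriction of $f$.
\item The least $\alpha$ for which $f^{-1}[K_\alpha]$ is infinite is the only possible limit of $f$.
\end{enumerate}
Our model is the Franklin--Rajagopalan space \cite{FR}, together with the usual least-ordinal proof of its sequential compactness. That space is defined from a tower. We replace the tower by an arbitrary list of sets, and to allow this we describe the topology by a weak base in the sense of Arhangel'ski\u{\i} \cite{Arh}.

\smallskip

The other two sections are supplements, not needed for the main theorem. In Section~\ref{sec:cube} we show that a Hausdorff example does not require transfinite recursion either. In Section~\ref{sec:summable} we shorten the proof of the main application given in \cite{FKKT}.

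\section{An explicit Hindman space}
\label{sec:main}

Call $\cB$ a \emph{disjoint family} if it consists of infinitely many pairwise disjoint nonempty finite subsets of $\omega$, and let $\FU(\cB)$ be the set of unions of its nonempty finite subfamilies. The only result we quote is Hindman's theorem in its finite unions form \cite{Hindman,Baumgartner}: \emph{if $\cB$ is a disjoint family and $\FU(\cB)$ is split into two parts, then one of the parts contains $\FU(\cB')$ for some disjoint family $\cB'$.}

We need one standard diagonalization. It is essentially the Furstenberg--Weiss theorem on IP-limits \cite{FW} for the Cantor set (compare \cite[Lemma~2.4]{FKKT}).

\begin{lemma}
\label{lem:tails}
Let $H$ be an IP-set and let $\cS$ be a countable family of subsets of $\omega$. There is an infinite $D$ with $\FS(D)\subseteq H$ such that each $S\in\cS$ either contains a $D$-tail or is disjoint from a $D$-tail. For $S\in\cS\cap\cH$ the latter holds.
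\end{lemma}

\begin{proof}
Write $\cS\cup\{\emptyset\}=\{S_k:k\in\omega\}$. Take an infinite $E$ with $\FS(E)\subseteq H$ and let $\cB_{-1}=\{\{e\}:e\in E\}$. Hindman's theorem gives disjoint families $\cB_0,\cB_1,\dots$ such that $\FU(\cB_k)\subseteq\FU(\cB_{k-1})$ and the sums $\sum s$, for $s\in\FU(\cB_k)$, lie all in $S_k$ or all outside $S_k$. Pick $s_k\in\cB_k$ with $\min s_{k+1}>\sum s_k$, and put $d_k=\sum s_k$ and $D=\{d_k:k\in\omega\}$.

The numbers $d_k$ strictly increase and the sets $s_k$ are pairwise disjoint. So each element of the tail $\FS(\{d_i:i\geq k\})$ equals $\sum s$, where $s$ is a finite union of sets $s_i$ with $i\geq k$. Such an $s$ belongs to $\FU(\cB_k)$ and is a subset of $E$. This proves the first assertion. The second holds because tails are IP-sets.
\end{proof}

Under CH every ideal has at most $\aleph_1$ members, so the next theorem contains \cite[Theorem~2.5]{FKKT}.

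\begin{theorem}
\label{thm:main}
Let $\I$ be an ideal with a base of cardinality at most $\aleph_1$, and suppose that $\I\not\leq_K\cH$. Then some separable $T_1$ Hindman space, in which both limits and IP-limits are unique, is not an $\I$-space.
\end{theorem}

\begin{proof}
List a base of $\I$ as $\langle C_\alpha:\omega\leq\alpha<\omega_1\rangle$, repeating each member uncountably often. Define sets of ordinals
$$
K_n=\{n\}\quad\text{for } n<\omega,
\qquad
K_\alpha=C_\alpha\cup[\omega,\alpha]\quad\text{for }\omega\leq\alpha<\omega_1.
$$
Thus $\max K_\alpha=\alpha$ and $K_\alpha\cap\omega\in\I$ for all $\alpha<\omega_1$. Declare $U\subseteq\omega_1$ open if for each $\alpha\in U$ there is a finite set $F$ of ordinals smaller than $\alpha$ such that
\begin{equation}
\label{eq:open}
K_\alpha\setminus\bigcup_{\beta\in F}K_\beta\subseteq U.
\end{equation}
This condition is preserved by unions and finite intersections, so it defines a topology on $\omega_1$. Call the resulting space $Y$.

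\smallskip

\emph{The space $Y$ is Hindman.}
Let $f:\omega\to Y$. Put $g(n)=f(n)$ if $f(n)<\omega$, and $g(n)=0$ otherwise. Take $C\in\I$ such that $g^{-1}[C]$ is an IP-set, and then an infinite $\alpha<\omega_1$ above all values of $f$ with $C\subseteq C_\alpha$. The set $f^{-1}[K_\alpha]$ contains $g^{-1}[C]$, so it is an IP-set.

Now let $\alpha$ be the \emph{least} ordinal for which $H=f^{-1}[K_\alpha]$ is an IP-set. Let $D$ be given by Lemma~\ref{lem:tails} for $H$ and the countable family $\{f^{-1}[K_\beta]:\beta<\alpha\}\subseteq\cH$. If $U\ni\alpha$ is open and $F$ is as in \eqref{eq:open}, then some $D$-tail misses $f^{-1}[K_\beta]$ for all $\beta\in F$. This tail lies in $H$, so $f$ maps it into $U$. Hence $f\restriction\FS(D)$ IP-converges to $\alpha$.

\smallskip

\emph{If $f:\omega\to Y$ converges to $x$, then $x$ is the least $\alpha$ for which $f^{-1}[K_\alpha]$ is infinite.}
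This least $\alpha$ exists by the previous step. Suppose that $x\neq\alpha$, and let
$$
Z=\{\alpha\}\cup\big((f[\omega]\cap K_\alpha)\setminus\{x\}\big).
$$
Then $f^{-1}[Z]$ is infinite. Indeed, if $x>\alpha$ then $x\notin K_\alpha$, and if $x<\alpha$ then $f^{-1}[\{x\}]\subseteq f^{-1}[K_x]$ is finite. To see that $Y\setminus Z$ is open, we verify \eqref{eq:open} at each $\gamma\notin Z$.
\begin{itemize}
\item If $\gamma>\alpha$, take $F=\{\alpha\}$. This works because $Z\subseteq K_\alpha$.
\item If $\gamma<\alpha$, take $F=Z\cap K_\gamma$. This set is finite by the minimality of $\alpha$, and its elements are smaller than $\gamma$. It works because $\beta\in K_\beta$ for all $\beta$.
\end{itemize}
So $Y\setminus Z$ is a neighborhood of $x$ which omits $f(n)$ for infinitely many $n$, a contradiction.

In particular, limits in $Y$ are unique. Applied to constant sequences, this says that $Y$ is $T_1$. IP-limits are unique as well, since an IP-limit of $f\restriction\FS(D)$ is an ordinary limit of $f\restriction D$.

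\smallskip

\emph{The space $Y$ is not an $\I$-space.}
Consider the sequence $\langle n\rangle_{n\in\omega}$, and suppose that $\langle n\rangle_{n\in B}$ converges to $\alpha$ for some $B\notin\I$. As $K_\alpha\cap\omega\in\I$, the set $B\setminus K_\alpha$ is infinite. Its increasing enumeration converges to $\alpha$ and has no term in $K_\alpha$, contrary to the previous step.

\smallskip

Finally, let $X$ be the closure of $\omega$ in $Y$. Then $X$ is separable, and it is Hindman because it is closed in $Y$. It inherits from $Y$ the axiom $T_1$ and the uniqueness of limits and IP-limits. The sequence $\langle n\rangle_{n\in\omega}$ shows that $X$ is not an $\I$-space.
\end{proof}

\section{A Hindman space in the Cantor cube}
\label{sec:cube}

With the full strength of CH, Lemma~\ref{lem:tails} also yields a compact Hausdorff example. We do not claim the statement as new. Hausdorff examples are due to \cite{Unified}, and so, as we recall it, is the idea of letting only countably many members of an almost disjoint family matter for a given sequence. Working in $\{0,1\}^{\omega_1}$ makes almost disjointness unnecessary, so the sets can be chosen independently of one another.

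\begin{theorem}
\label{thm:cube}
Under CH, if $\I\not\leq_K\cH$, then some separable closed subspace of $\{0,1\}^{\omega_1}$ is Hindman and is not an $\I$-space.
\end{theorem}

\begin{proof}
Let $\I=\{C_\alpha:\alpha<\omega_1\}$ and $\cP(\omega)\setminus\I=\{B_\alpha:\alpha<\omega_1\}$. Fix $\alpha$. Removing finitely many members of $\I$ from $B_\alpha$ leaves an infinite set, so there is an injection $b:\omega\to B_\alpha$ with only finitely many values in each $C_\beta$, $\beta\leq\alpha$. Since $\I\not\leq_K\cH$, the range of $b$ has an infinite subset $A_\alpha\in\I$. The sets chosen in this way satisfy:
\begin{equation}
\label{eq:countable}
\text{if $C\in\I$, then $A_\alpha\cap C$ is finite for all but countably many $\alpha$.}
\end{equation}

For $m\in\omega$ define $p_m\in\{0,1\}^{\omega_1}$ by $p_m(\alpha)=1\iff m\in A_\alpha$. Let $X$ be the closure of $P=\{p_m:m\in\omega\}$. Both $A_\alpha$ and $B_\alpha\setminus A_\alpha$ are infinite, so $\langle p_m\rangle_{m\in B_\alpha}$ diverges in the coordinate $\alpha$. Hence $X$ is not an $\I$-space.

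Each $x\in X\setminus P$ has only countably many nonzero coordinates. Indeed, if $x(\alpha)=x(\beta)=1$, then $x$ is in the closure of $\{p_m:m\in A_\alpha\cap A_\beta\}$, so $A_\alpha\cap A_\beta$ is infinite. Now apply \eqref{eq:countable} to $C=A_\beta$.

Let $f:\omega\to X$. Choose $g:\omega\to\omega$ with $f(n)=p_{g(n)}$ whenever $f(n)\in P$, and take $C\in\I$ such that $H=g^{-1}[C]$ is an IP-set. Put $S_\alpha=\{n\in H:f(n)(\alpha)=1\}$. For all but countably many $\alpha$, the set $A_\alpha\cap C$ is finite and all points of $f[\omega]\setminus P$ vanish at $\alpha$. For these $\alpha$ we have $S_\alpha=f^{-1}[P]\cap g^{-1}[A_\alpha\cap C]$. As $C$ has countably many finite subsets, the family $\{S_\alpha:\alpha<\omega_1\}$ is countable. Let $D$ be given by Lemma~\ref{lem:tails} for $H$ and this family. Each coordinate of $f$ is constant on a $D$-tail, so $f\restriction\FS(D)$ IP-converges in $\{0,1\}^{\omega_1}$. Its IP-limit lies in the closed set $X$.
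\end{proof}

\section{The summable ideal is not below the Hindman ideal}
\label{sec:summable}

Let $\I_{1/n}$ be the ideal of all $A\subseteq\omega$ with $\sum_{a\in A}1/(a+1)<\infty$. The next theorem is \cite[Theorem~3.2(1)]{FKKT}. A second proof, which treats the five cases of the canonical Hindman theorem, is given in \cite{KatetovOrder}. We keep the final counting of those proofs and replace their case analysis by taking IP-limits.

\begin{theorem}
\label{thm:summable}
$\I_{1/n}\not\leq_K\cH$.
\end{theorem}

\begin{proof}
Given $g:\omega\to\omega$, let $D$ be obtained from Lemma~\ref{lem:tails} for $H=\omega$ and the sets $\{x:g(y+x)=c\}$, where $y,c\in\omega$. For each $y$, the function $x\mapsto g(y+x)$ either is constant on a $D$-tail or omits any given value on a $D$-tail. So its restriction to $\FS(D)$ has an IP-limit $L(y)$ in the space $[0,\omega]$ with the order topology.

For $y,n\in\omega$, the set $V_{y,n}=\{L(y)\}\cup[4^n,\omega]$ is a closed neighborhood of $L(y)$. Take $m$ such that $g(y+x)\in V_{y,n}$ for all $x\in\FS(D\setminus m)$. Then every $d\in D\setminus m$ satisfies
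\begin{equation}
\label{eq:step}
g(y+d)\in V_{y,n}\quad\text{and}\quad L(y+d)\in V_{y,n},
\end{equation}
the latter because $g(y+d+x)\in V_{y,n}$ for all $x\in\FS(D\setminus(d+1))$.

We can therefore choose $d_0<d_1<\dots$ in $D$ so that \eqref{eq:step} holds for $d=d_n$ and all $y\in T_n$, where $T_n$ is the set of sums of subsets of $\{d_i:i<n\}$, including the empty sum $0$. Let $R_n=g[T_n]\cup L[T_n]$. We have $T_{n+1}=T_n\cup(T_n+d_n)$ and $|T_n|\leq 2^n$. So $R_{n+1}\setminus R_n$ has at most $2^{n+1}$ elements, and by \eqref{eq:step} all of them lie in $[4^n,\omega]$. Thus the set $A=\omega\cap\bigcup_n R_n$ satisfies
$$
\sum_{a\in A}\frac{1}{a+1}\leq 2+\sum_{n\in\omega}\frac{2^{n+1}}{4^n}<\infty,
$$
while $g^{-1}[A]$ contains $\FS(\{d_n:n\in\omega\})$.
\end{proof}

Together with Theorem~\ref{thm:main}, this recovers the answer given in \cite{FKKT} to a question of Fla\v{s}kov\'{a}.

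\begin{corollary}
If $\I_{1/n}$ has a base of cardinality at most $\aleph_1$, in particular under CH, then some Hindman space with unique limits is not an $\I_{1/n}$-space.
\end{corollary}

\end{document}
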